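\documentclass[preprint,3p,times]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\biboptions{numbers,sort&compress}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Poly}{\mathsf{P}}
\newcommand{\Dom}{\mathsf{D}}
\newcommand{\App}{\mathsf{A}}
\newcommand{\CONT}{\mathsf{CONT}}
\newcommand{\YC}{\mathsf{YC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sub}{\operatorname{sub}}
\newcommand{\tn}{\mathbin{\&}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\dia}{^{\diamond}}
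\setlist[enumerate]{leftmargin=*,itemsep=2pt,topsep=4pt,parsep=0pt,label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{The classification problem for quantitative domains over continuous \texorpdfstring{\(t\)}{t}-norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pointed continuous dcpos have exactly two maximal Cartesian closed categories, and the countably based ones have a largest. We show that neither theorem has a counterpart for quantitative domains over any continuous \(t\)-norm. For every infinite cardinal \(\kappa\), the pointed quantitative domains of weight at most \(\kappa\) have exactly \(2^{2^\kappa}\) maximal full subcategories closed under tensor products and function spaces. Without a bound on the weight, no set of closed categories covers all the others, in either the monoidal or the Cartesian sense. In the monoidal case this persists among categories that contain all pointed RB-domains and all lifted bounded complete symmetric spaces and are closed under retracts and bilimits. Moreover, the countable bases whose completion belongs to some closed category form a non-analytic set.
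\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:introduction}

Domain theory has a complete answer to the question of which categories of domains admit function spaces. Smyth proved that the countably based bifinite domains form the largest Cartesian closed category of pointed \(\omega\)-algebraic dcpos \cite{Smyth1983}. Jung proved that every Cartesian closed full subcategory of pointed continuous dcpos consists of FS-domains or consists of L-domains, and that only the FS-domains are needed in the countably based case \cite{Jung1989,Jung1990}; see \cite[Section~4.3]{AbramskyJung1994}.

Quantitative domain theory treats dcpos and complete metric spaces within one framework \cite{Smyth1988,Rutten1996,FlaggKopperman1997}, and several closed categories are known there. Yoneda-complete fuzzy ordered sets over a continuous \(t\)-norm form a symmetric monoidal closed category \cite{LaiZhang2016}. For fuzzy orders without completeness or approximation, Lai and Luo found the largest Cartesian closed stable subconstruct \cite{LaiLuo2024}. Liu and Zhao obtained Cartesian closed categories of fuzzy continuous lattices, using a different class of ideals \cite{LiuZhao2014}. The closest work is that of Chen and Yang \cite{ChenYang2026}. They showed that the category of all continuous quantitative domains is not closed, and that their quantitative FS-domains form a symmetric monoidal closed subcategory. This raises the classification problem. Is there a largest closed category in the countably based case, and is there a short list of maximal ones in general?

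We answer both questions negatively for every continuous \(t\)-norm, and determine the exact number of maximal categories. For each infinite cardinal \(\kappa\), there are \(2^{2^\kappa}\) maximal closed categories of pointed domains of weight at most \(\kappa\) (Theorem~\ref{thm:count}). In the countably based case, the single classical category is thus replaced by \(2^{\mathfrak c}\) categories. Without a bound on the weight, no set-indexed list can take the place of Jung's pair (Corollary~\ref{cor:no-list}). The latter statement also holds for Cartesian closed categories, however their exponentials are formed.

Two further results show the extent of the failure. First, the countable bases whose completion lies in some closed category form a non-analytic set, although the corresponding set of posets is Borel (Theorem~\ref{thm:analytic}). Second, the usual demands of semantics do not restore a classification. We construct arbitrarily many pairwise incompatible closed categories, each containing all pointed RB-domains and all lifted bounded complete symmetric spaces, and each closed under retracts and bilimits (Theorem~\ref{thm:reconcile}). For the product \(t\)-norm, they accommodate all complete metric spaces of finite diameter, whereas a metric space is quantitative FS only if it is compact \cite[Section~5]{ChenYang2026}.

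The main construction is a class of \emph{polynomial domains}, obtained by arranging finite powers of rigid spaces over a finite poset. The rigid spaces encode the rigid relations of Vop\v enka, Pultr and Hedrl\'in \cite{VPH1965}. The idea of representing graphs by spaces, up to constant maps, comes from the theory of almost full embeddings \cite{Trnkova1972,PultrTrnkova1980}. A separate coding is needed here, since it must be transitive for every \(t\)-norm and must keep non-constant maps at degree zero from constant ones. The final contradiction is always the classical obstruction behind Jung's dichotomy.

Section~\ref{sec:preliminaries} fixes the terminology. Section~\ref{sec:polynomial} introduces polynomial domains and proves their closure properties. Section~\ref{sec:blocks} constructs the rigid spaces and the obstruction to compatibility. Section~\ref{sec:classification} counts the maximal categories and proves non-analyticity. Section~\ref{sec:metric} adds RB-domains, metric spaces and bilimits.

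\section{Preliminaries}\label{sec:preliminaries}

We follow the setting of \cite[Section~2]{ChenYang2026}; the background is in \cite{Zhang2024}. Throughout, \(T\) is an arbitrary continuous \(t\)-norm, written \(a\tn b\), with residual \(\Rightarrow\).

\subsection{Fuzzy orders and quantitative domains}

A \emph{fuzzy ordered set} is a nonempty set \(X\) with a function \(X(-,-)\colon X\times X\to[0,1]\) such that \(X(x,x)=1\), \(X(x,y)\tn X(y,z)\leq X(x,z)\), and the relation \(x\leq y\iff X(x,y)=1\) is antisymmetric. It is \emph{pointed} if this order has a least element \(\bot\), and \emph{min-transitive} if \(X(x,y)\wedge X(y,z)\leq X(x,z)\). Since \(a\tn b\leq a\wedge b\), min-transitivity implies transitivity for every \(T\). Posets are regarded as fuzzy ordered sets with values in \(\{0,1\}\), and \(\two\) is the two-element chain. A \emph{functor} is a map \(f\) with \(X(x,y)\leq Y(fx,fy)\).

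A net \((x_i)\) is \emph{forward Cauchy} if \(\bigvee_i\bigwedge_{i\leq j\leq k}X(x_j,x_k)=1\). It generates the \emph{ideal} \(\varphi=\bigvee_i\bigwedge_{j\geq i}X(-,x_j)\). A point \(c\) is the \emph{Yoneda limit} of the net, or the \emph{supremum} of \(\varphi\), if
\begin{equation}\label{eq:limit}
 X(c,z)=\bigvee_i\bigwedge_{j\geq i}X(x_j,z),\qquad\forall z\in X.
\end{equation}
For a net increasing in \(\leq\), this reads \(X(c,z)=\bigwedge_iX(x_i,z)\), and we write \(c=\sup_ix_i\). We call \(X\) \emph{Yoneda complete} if all forward-Cauchy nets have Yoneda limits, and a functor \emph{continuous} if it preserves them. These objects and maps form the category \(\YC_T\).

The ideals form a Yoneda-complete fuzzy ordered set \(\I X\) under \(\sub(\varphi,\psi)=\bigwedge_z(\varphi(z)\Rightarrow\psi(z))\). The ideal generated by \((x_i)\) is the Yoneda limit in \(\I X\) of the principal ideals \({\downarrow}x_i=X(-,x_i)\). A functor \(f\colon X\to Y\) induces a functor \(f_!\colon\I X\to\I Y\), given by applying \(f\) to generating nets. For Yoneda-complete \(X\), put
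\[
 w(z,x)=\bigwedge_{\psi\in\I X}\bigl(X(x,\sup\psi)\Rightarrow\psi(z)\bigr).
\]
Then \(X\) is a \emph{continuous quantitative domain}, or simply a \emph{domain}, if each \(w(-,x)\) is an ideal with supremum \(x\). Domains form the full subcategory \(\CONT_T\) of \(\YC_T\). A poset is a domain exactly when it is a continuous dcpo.

The products \(X\otimes Y\) and \(X\times Y\) combine the two fuzzy orders by \(\tn\) and by \(\wedge\), respectively. We write \([X,Y]\) for the set of continuous maps, with \([X,Y](f,g)=\bigwedge_xY(fx,gx)\).

\begin{theorem}[\cite{LaiZhang2016}; see {\cite[Section~2.3]{ChenYang2026}}]\label{thm:ambient}
The category \(\YC_T\) has finite products \(\times\), and is symmetric monoidal closed with tensor \(\otimes\) and internal hom \([X,Y]\). Yoneda limits in \([X,Y]\) are pointwise. Evaluation at a point and composition with a fixed continuous map on either side are continuous.
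\end{theorem}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item A Yoneda-complete \(X\) is a domain if each \(x\in X\) is the supremum of an ideal \(\varphi\leq w(-,x)\).
\item If all ideals of \(X\) are principal, then \(X\cong\I X\) is a domain, and every functor from \(X\) to a Yoneda-complete object is continuous.
\item A retract in \(\YC_T\) of a domain is a domain.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking \(\psi=\varphi\) in the definition of \(w\) gives \(w(-,x)\leq\varphi\), which proves (i). In (ii), \(\sup{\downarrow}x=x\), \(w(-,x)={\downarrow}x\) and \(f_!{\downarrow}x={\downarrow}fx\). For (iii), let \(e\colon X\to Y\) and \(r\colon Y\to X\) be continuous, with \(re=\id\) and \(Y\) a domain. The ideal \(\varphi=r_!w(-,ex)\) has supremum \(x\), and for \(\psi\in\I X\),
\[
 X(x,\sup\psi)\leq Y(ex,\sup e_!\psi)\leq\sub(w(-,ex),e_!\psi)\leq\sub(\varphi,\psi).
\]
Hence \(\varphi\leq w(-,x)\), and (i) applies.
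\end{proof}

\subsection{Closed categories and weight}

\begin{definition}\label{def:closed}
A \emph{closed category} is an isomorphism-closed full subcategory of \(\CONT_T\) that contains the singleton and is closed under \(\otimes\) and \([-,-]\). Two classes of domains are \emph{compatible} if they lie in a common full subcategory of \(\CONT_T\) that is Cartesian closed, or that is closed under \(\otimes\) and monoidal closed for this tensor.
\end{definition}

Closed categories are symmetric monoidal closed, and Cartesian closed when \(T=\min\). Compatibility is deliberately weak: the internal homs of the common subcategory need not carry the pointwise fuzzy order.

A domain has \emph{weight at most} an infinite cardinal \(\kappa\) if it is a retract of \(\I K\) for some \(K\) with \(|K|\leq\kappa\). For continuous dcpos, this means having a basis of cardinality at most \(\kappa\).

\begin{lemma}\label{lem:types}
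There are at most \(2^\kappa\) isomorphism types of domains of weight at most \(\kappa\).
\end{lemma}

\begin{proof}
Up to isomorphism there are at most \(2^\kappa\) choices of \(K\). A retract of \(\I K\) is isomorphic to the image of a continuous idempotent. The idempotent is determined by its values on principal ideals, hence by a function \(K\times K\to[0,1]\). There are at most \(2^\kappa\) such functions.
\end{proof}

\subsection{The classical obstruction}

Let \(D_\infty=\{\bot,a,b\}\cup\{c_k:k\in\omega\}\) be ordered by \(\bot<a,b<c_k\), and let \(E_6=\{0,\alpha,\beta,\gamma,\delta,1\}\) be ordered by \(0<\alpha,\beta<\gamma,\delta<1\). We recall the argument for the following fact.

\begin{lemma}[{\cite[Lemma~4.3.1]{AbramskyJung1994}}]\label{lem:classical}
The dcpo \([D_\infty,E_6]\) is not continuous.
\end{lemma}

\begin{proof}
Let \(g\) send \(\bot,a,b,c_k\) to \(0,\alpha,\beta,1\). Continuity would give \(f\ll g\) with \(fa=\alpha\) and \(fb=\beta\). For \(\xi\in\{\gamma,\delta\}\), the map \(g\) is the supremum over \(n\) of the maps obtained by lowering \(g(c_k)\) to \(\xi\) for all \(k\geq n\). Hence \(\alpha,\beta\leq f(c_k)\leq\gamma,\delta\) for large \(k\), which is impossible.
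\end{proof}

\section{Polynomial domains}\label{sec:polynomial}

This section associates a closed category with every rigid set of blocks. Rigidity ensures that, apart from its constants, a map between two objects of this category is described by finitely many data.

\subsection{Blocks and layers}

\begin{definition}\label{def:block}
A \emph{block} is a min-transitive fuzzy ordered set \(G\) such that \(0<G(x,y)<\frac12\) for \(x\neq y\), and
\begin{equation}\label{eq:unbounded}
 \bigwedge_{x\in G}G(x,c)=0=\bigwedge_{x\in G}G(c,x),\qquad\forall c\in G.
\end{equation}
A set \(\B\) of blocks is \emph{rigid} if every functor between members of \(\B\) is constant or is the identity map of a member of \(\B\).
\end{definition}

\begin{definition}\label{def:polynomial}
A \emph{polynomial domain} over a set \(\B\) of blocks is specified by the following data:
\begin{enumerate}
\item a finite poset \(Q\) with least element \(0\);
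\item a finite set of \emph{colours}, each assigned a block from \(\B\);
\item finite sets \(J_q\) of coloured \emph{variables} for \(q\in Q\), with \(J_0=\varnothing\), and colour-preserving maps \(\iota_{pq}\colon J_p\to J_q\) for \(p\leq q\), with \(\iota_{qq}=\id\) and \(\iota_{qr}\iota_{pq}=\iota_{pr}\);
\item a fuzzy order on each \emph{layer} \(K_q=\prod_{j\in J_q}G_j\), where \(G_j\) is the block assigned to the colour of \(j\).
\end{enumerate}
For \(y\in K_q\) and \(p\leq q\), put \(y|p=y\circ\iota_{pq}\in K_p\). We require:
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item each restriction \(K_q\to K_p\) is a functor;
\item \(K_q(x,y)\) depends only on the tuple \((G_j(x_j,y_j))_{j\in J_q}\);
\item \(K_q(x,y)\leq\bigwedge_jG_j(x_j,y_j)\), with equality if all the variables at which \(x\) and \(y\) differ have the same colour.
\end{enumerate}
The polynomial domain is the disjoint union \(X\) of the layers, where for \(x\in K_p\) and \(y\in K_q\),
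\begin{equation}\label{eq:layers}
 X(x,y)=\begin{cases}K_p(x,y|p),&p\leq q,\\0,&p\nleq q.\end{cases}
\end{equation}
We write \(\Poly(\B)\) for the full subcategory of objects isomorphic to such an \(X\).
\end{definition}

Transitivity of \eqref{eq:layers} follows from (P1). We have \(x\leq y\) exactly when \(p\leq q\) and \(x=y|p\), so the single point of \(K_0\) is least. Different colours may be assigned the same block; the colours record which tensor factor a variable comes from.

\begin{example}\label{ex:diamond}
Every finite pointed poset is polynomial, with no variables. For a block \(G\), take \(Q=\{0<a,b<\top\}\), with one variable of block \(G\) at \(\top\) and none elsewhere. We denote the result by
\[
 G\dia=\{\bot,a,b\}\sqcup G .
\]
It is min-transitive, and \(\bot<a,b<x\) for all \(x\in G\).
\end{example}

In any fuzzy ordered set, write \(x\rightsquigarrow y\) if there is a finite chain \(x=x_0,\dots,x_n=y\) with all \(X(x_i,x_{i+1})>0\). The equivalence classes of this preorder are the \emph{clusters}. A functor maps each cluster into a cluster.

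\begin{lemma}\label{lem:layers}
Let \(X\) be polynomial over \(\B\).
\begin{enumerate}
\item Every forward-Cauchy net in \(X\) is eventually constant. Hence \(X\) is a pointed domain whose ideals are principal.
\item The clusters of \(X\) are its layers.
\item If \(\B\) is rigid, every functor \(f\colon K_q\to G\) with \(G\in\B\) is constant or is the projection onto one variable.
\end{enumerate}
\end{lemma}

\begin{proof}
By (P3), \(X(x,y)\geq\frac12\) implies \(x\leq y\). A forward-Cauchy net is therefore eventually increasing. A strict increase raises the layer and \(Q\) is finite, which proves (i). For (ii), \(X(x,y)>0\) forces \(p\leq q\) in \eqref{eq:layers}. Conversely, two points of a layer that differ at one variable have positive degrees in both directions by (P3).

For (iii), let \(f_{j,y}\colon G_j\to G\) be the map obtained by varying the \(j\)-th coordinate of \(y\in K_q\). It is a functor by (P3), hence constant or the identity. If \(y\) and \(y'\) differ only at a variable \(k\neq j\), then
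\[
 G(f_{j,y}(z),f_{j,y'}(z))\geq G_k(y_k,y'_k)>0,\qquad\forall z\in G_j.
\]
By \eqref{eq:unbounded}, these two maps are both constant or both the identity. The alternative thus depends only on \(j\). If the identity occurs for some \(j\), then \(f\) is the \(j\)-th projection. Otherwise \(f\) is constant.
\end{proof}

Part (iii) is the analogue of a familiar property of strongly rigid topological spaces; compare \cite{Taylor1986}.

\subsection{Tensor products and function spaces}

\begin{proposition}\label{prop:products}
For any set \(\B\) of blocks, \(\Poly(\B)\) is closed under \(\otimes\) and \(\times\).
\end{proposition}

\begin{proof}
Mark the data of the second factor by primes. Use the poset \(Q\times Q'\), the disjoint union of the two sets of colours, the variables \(J_q\sqcup J'_{q'}\), and the layers \(K_q\otimes K'_{q'}\) or \(K_q\times K'_{q'}\). Conditions (P1), (P2), the inequality in (P3) and formula \eqref{eq:layers} are inherited. If two points differ only in one colour, they agree in one of the two factors. This gives the equality in (P3).
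\end{proof}

\begin{theorem}\label{thm:function}
If \(\B\) is rigid and \(X,Y\in\Poly(\B)\), then \([X,Y]\in\Poly(\B)\).
\end{theorem}

\begin{proof}
Mark the data of \(Y\) by primes. By Lemmas~\ref{lem:basic} and~\ref{lem:layers}, every functor \(f\colon X\to Y\) is continuous and maps each layer \(K_q\) into a layer \(K'_{\alpha q}\). Since \(x|p\leq x\), the \emph{index map} \(\alpha\colon Q\to Q'\) is monotone, and
\begin{equation}\label{eq:natural}
 f(x|p)=f(x)|\alpha p,\qquad p\leq q,\ x\in K_q.
\end{equation}
Conversely, by \eqref{eq:layers}, a monotone \(\alpha\) and functors \(K_q\to K'_{\alpha q}\) satisfying \eqref{eq:natural} define a functor \(X\to Y\).

\emph{Shapes.} A \emph{slot} of \(f\) is a pair \((q,j)\) with \(q\in Q\) and \(j\in J'_{\alpha q}\). The corresponding coordinate \(f_{q,j}\colon K_q\to G_j\) is a functor by (P3). By Lemma~\ref{lem:layers}, it is either constant or the projection onto a unique variable. The \emph{shape} of \(f\) consists of \(\alpha\), the set of constant slots, and the variable chosen at each other slot. Let \(\Sigma\) be the finite set of shapes that occur.

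Fix \(\sigma\in\Sigma\), with index map \(\alpha\). Equation \eqref{eq:natural} says that
\[
 f_{p,j}(x|p)=f_{q,\,\iota'_{\alpha p,\alpha q}(j)}(x),\qquad p\leq q,\ j\in J'_{\alpha p},\ x\in K_q.
\]
Thus the two slots in this equation are both constant, with the same value, or both non-constant. These pairs generate an equivalence relation on the constant slots. Let \(J_\sigma\) be its set of classes, where the class of \((q,j)\) receives the colour of \(j\).

A functor of shape \(\sigma\) is determined by its constants, which form a point of \(K_\sigma=\prod_{j\in J_\sigma}G_j\). Every point of \(K_\sigma\) arises in this way. Indeed, take one functor \(f\) of shape \(\sigma\) and replace its constants by the given point. Equation \eqref{eq:natural} still holds. For \(x,y\in K_q\), a constant slot contributes \(1\) to the tuple of \((fx,fy)\) in (P2), whatever its value. Hence \(K'_{\alpha q}(fx,fy)\) is unchanged, and the new map is a functor. We identify \(K_\sigma\) with the set of functors of shape \(\sigma\), with the fuzzy order induced from \([X,Y]\).

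\emph{Degrees within a shape.} Let \(f,g\in K_\sigma\) and \(x\in K_q\). In the tuple of \((fx,gx)\), a non-constant slot contributes \(1\), and a constant slot contributes the degree between the two constants. So \(Y(fx,gx)\) depends only on \(q\) and on these degrees, and \(K_\sigma(f,g)\) is its minimum over \(q\). Conditions (P2) and (P3) for \(K_\sigma\) now follow from those for \(Y\).

\emph{Degrees between shapes.} Suppose that \(f\) and \(g\) have the same index map but different shapes. At some slot \((q,j)\), they are given by a projection and a constant, or by two different projections. By (P3) and \eqref{eq:unbounded},
\begin{equation}\label{eq:far}
 [X,Y](g,f)\leq\bigwedge_{x\in K_q}G_j(g_{q,j}x,f_{q,j}x)=0.
\end{equation}
Now let \(f\in K_\sigma\), and let \(\beta\leq\alpha\) be monotone. Define \((f|\beta)(x)=f(x)|\beta q\) for \(x\in K_q\). This is a functor by (P1) and \eqref{eq:natural}. Its coordinate at \((q,j)\) is the coordinate of \(f\) at \((q,\iota'_{\beta q,\alpha q}(j))\), so its shape \(\sigma|\beta\) depends only on \(\sigma\) and \(\beta\).

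Order \(\Sigma\) by declaring \(\sigma|\beta\leq\sigma\). This is a partial order. Its least element is the shape of the constant map \(\bot\), which has no slots. The assignment \((q,j)\mapsto(q,\iota'_{\beta q,\alpha q}(j))\) preserves constant slots and colours, and respects the equivalence relations because the maps \(\iota'\) compose. It therefore induces maps \(J_{\sigma|\beta}\to J_\sigma\) as in Definition~\ref{def:polynomial}(iii). The associated restriction is \(f\mapsto f|\beta\), which is a functor by (P1) for \(Y\).

Finally, let \(g\) have shape \(\tau\) and index map \(\beta\). If \(\beta\nleq\alpha\), then \([X,Y](g,f)=0\). Otherwise \([X,Y](g,f)=[X,Y](g,f|\beta)\), and this vanishes by \eqref{eq:far} unless \(\tau=\sigma|\beta\). This is formula \eqref{eq:layers} for \([X,Y]\).
\end{proof}

\begin{corollary}\label{cor:closed}
If \(\B\) is rigid, then \(\Poly(\B)\) is a closed category. Its min-transitive objects form a Cartesian closed category \(\Poly_\wedge(\B)\). Both contain all finite pointed posets and the domains \(G\dia\) for \(G\in\B\).
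\end{corollary}

\begin{proof}
Only Cartesian closedness remains to be shown. Min-transitivity is preserved by \(\times\) and \([-,-]\), and all functors between the objects concerned are continuous. Evaluation \([X,Y]\times X\to Y\) is a functor, since
\[
 [X,Y](f,g)\wedge X(x,x')\leq Y(fx,gx)\wedge Y(gx,gx')\leq Y(fx,gx').
\]
A functor \(Z\times X\to Y\) is a functor in each variable, so its transpose \(Z\to[X,Y]\) is a functor.
\end{proof}

\section{Blocks from directed graphs}\label{sec:blocks}

We now construct blocks whose non-constant functors are controlled by graph homomorphisms. The construction does not depend on \(T\).

\subsection{The construction}

A \emph{marked digraph} \(\Gamma\) consists of a set of vertices, each marked \(0\) or \(1\), and a set of arcs \((x,y,i)\), where \(x\neq y\) are vertices and \(i\in\{0,1\}\) is the mark of the arc. A \emph{homomorphism} is a mark-preserving map \(f\) of vertices such that \((fx,fy,i)\) is an arc whenever \((x,y,i)\) is.

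Let \(\Omega_1\) consist of the vertices of \(\Gamma\), the arcs of \(\Gamma\), and two further points \(u,v\). We shall enlarge it to sets \(\Omega_1\subseteq\Omega_2\subseteq\cdots\) with union \(\Omega\). Each point other than \(u,v\) has a \emph{sort}: \(1\) or \(2\) for a vertex, according to its mark; \(3\) or \(4\) for an arc, according to its mark; and \(5\) for a point outside \(\Omega_1\). Each pair of distinct points has a \emph{label}. For \(z\notin\{u,v\}\), put
\[
 \lambda\{u,z\}=\text{the sort of }z,\qquad\lambda\{u,v\}=6,\qquad\lambda\{v,z\}=7.
\]
For an arc \(e=(x,y,i)\), put \(\lambda\{e,x\}=8\) and \(\lambda\{e,y\}=9\). All remaining pairs have label \(0\).

Every point is also \emph{lower} or \emph{upper}, and the points of \(\Omega_1\) are lower. Given \(\Omega_n\), join each pair of distinct points \(x,y\in\Omega_n\) by a path with new interior points, called their \emph{\(n\)-link}, of length
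\begin{equation}\label{eq:length}
 \begin{cases}
 2\cdot2^n\ \text{ or }\ 2\cdot2^n+1,&\text{if }n\equiv\lambda\{x,y\}\pmod{10},\\
 3\cdot2^n\ \text{ or }\ 3\cdot2^n+1,&\text{otherwise}.
 \end{cases}
\end{equation}
The parity and the kinds of the interior points are determined by requiring that lower and upper points alternate. The edges of an \(n\)-link have \emph{level} \(n\), and \(\Omega_{n+1}\) consists of \(\Omega_n\) and the new points.

The result is a connected graph on \(\Omega\). Let \(d\) be its path distance, and let \(d_n\) be the path distance using only edges of level at least \(n\). A \emph{centre} of an \(n\)-link is a point of it at least \(2^n\) steps from both ends.

\begin{lemma}\label{lem:links}
\begin{enumerate}
\item For distinct \(x,y\in\Omega_n\), their \(n\)-link is the unique shortest path from \(x\) to \(y\) whose edges have level at least \(n\).
\item If \(z\) is a centre of an \(n\)-link and \(y\in\Omega_{n+1}\) is not interior to that link, then \(d(z,y)\geq2^n\).
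\end{enumerate}
\end{lemma}

\begin{proof}
An interior point of an \(m\)-link meets only two edges of level at most \(m\). Hence a simple path with ends in \(\Omega_m\) and maximal level \(m\) contains a whole \(m\)-link. In both parts, a simple path of maximal level \(m>n\) therefore has length at least \(2\cdot2^m\geq4\cdot2^n\).

In (i), any remaining simple path is a concatenation of \(n\)-links. Two or more of them have total length at least \(4\cdot2^n>3\cdot2^n+1\). In (ii), any remaining path must reach an end of the link containing \(z\).
\end{proof}

Put \(h(x)=d(x,\Omega_1)\). Define \((h_1(x),h_2(x))\) to be \((h(x),h(x)+1)\) for lower \(x\), and \((h(x)+1,h(x))\) for upper \(x\). Call \((x,y)\) an \emph{arrow} if \(x\) is lower, \(y\) is upper, and they are adjacent. Set
\begin{equation}\label{eq:level}
 \ell(x,y)=\begin{cases}
 \infty,&x=y,\\
 n,&(x,y)\text{ is an arrow whose edge has level }n,\\
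 -\max\{h_1(x),h_2(y)\},&\text{otherwise}.
 \end{cases}
\end{equation}
Let \(t_n=1/(2+2^{-n})\) for \(n\in\mathbb Z\), and \(t_\infty=1\). We write \(B(\Gamma)\) for the set \(\Omega\) with degrees \(t_{\ell(x,y)}\).

\begin{lemma}\label{lem:is-block}
\(B(\Gamma)\) is a block. If \(\Gamma\) has \(\kappa\geq\aleph_0\) vertices, then \(|B(\Gamma)|=\kappa\).
\end{lemma}

\begin{proof}
The numbers \(t_n\) increase strictly with \(n\), lie in \((0,\frac12)\), and tend to \(0\) as \(n\to-\infty\). Let \(x,y,z\) be distinct, and put \(m=-\max\{h_1(x),h_2(z)\}\). Since \(\ell(x,z)\geq m\), min-transitivity follows once \(\ell(x,y)\leq m\) or \(\ell(y,z)\leq m\). This is clear if neither pair is an arrow, and they cannot both be arrows. If \((x,y)\) is an arrow, then \(h_1(x)=h(x)\leq h(y)+1=h_1(y)\), so \(\ell(y,z)\leq m\). If \((y,z)\) is an arrow, then likewise \(h_2(z)\leq h_2(y)\), so \(\ell(x,y)\leq m\).

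A centre \(z\) of an \(n\)-link has \(h(z)\geq2^n\) by Lemma~\ref{lem:links}. For fixed \(c\) and large \(n\), it is neither equal nor adjacent to \(c\), so \(\ell(z,c)\) and \(\ell(c,z)\) are at most \(-2^n\). This proves \eqref{eq:unbounded}. Finally, each \(\Omega_n\) has cardinality \(\kappa\).
\end{proof}

\subsection{Functors between blocks}

\begin{proposition}\label{prop:coding}
Let \(\Gamma\) and \(\Delta\) be marked digraphs.
\begin{enumerate}
\item Every non-constant functor \(f\colon B(\Gamma)\to B(\Delta)\) restricts to a homomorphism \(\Gamma\to\Delta\).
\item If \(\Gamma=\Delta\) and this homomorphism is the identity, then \(f\) is the identity.
\item Every injective homomorphism \(\Gamma\to\Delta\) extends to an injective functor \(B(\Gamma)\to B(\Delta)\) that fixes \(u,v\) and maps \(n\)-links onto \(n\)-links.
\end{enumerate}
\end{proposition}

\begin{proof}
A functor \(f\) does not decrease \(\ell\), and only arrows and diagonal pairs have \(\ell>0\). Hence \(f\) collapses an edge of level \(n\) or maps it to an edge of level at least \(n\). It follows that \(d_n(fx,fy)\leq d_n(x,y)\).

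Suppose that \(fx\neq fy\). Choose \(n\equiv\lambda\{x,y\}\pmod{10}\) so large that \(x,y,fx,fy\) have all appeared by stage \(n\). Then \(d_n(fx,fy)\leq2\cdot2^n+1<3\cdot2^n\). By Lemma~\ref{lem:links}(i) and \eqref{eq:length},
\begin{equation}\label{eq:labels}
 fx\neq fy\quad\Longrightarrow\quad\lambda\{fx,fy\}=\lambda\{x,y\}.
\end{equation}

(i) If \(fu=fv\) and \(fz\neq fu\), then the label of \(\{fz,fu\}\) is both the sort of \(z\) and \(7\), which is impossible. As \(f\) is non-constant, we have \(fu\neq fv\). This pair has label \(6\), so \(\{fu,fv\}=\{u,v\}\). Let \(z\notin\{u,v\}\). If \(fz\) were \(fu\) or \(fv\), then \(\{z,v\}\) or \(\{z,u\}\) would be mapped onto the pair with label \(6\), contrary to \eqref{eq:labels}. So \(fz\notin\{u,v\}\). The label \(7\) now gives \(fv=v\). Thus \(fu=u\), and \(f\) preserves sorts. In particular, \(f\) never identifies an arc with a vertex, so it preserves the labels \(8\) and \(9\). It therefore sends each arc \((x,y,i)\) to the arc \((fx,fy,i)\).

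(ii) By the proof of (i), \(f\) fixes \(\Omega_1\) pointwise. Suppose that it fixes \(\Omega_n\) pointwise. The image of an \(n\)-link is a walk with the same ends and no greater length, using edges of level at least \(n\). By Lemma~\ref{lem:links}(i), \(f\) fixes the link pointwise. Hence \(f\) fixes \(\Omega_{n+1}\) pointwise.

(iii) An injective homomorphism induces an injection between the sets \(\Omega_1\) that preserves all labels. Extend it stage by stage, mapping the \(n\)-link between two points onto the \(n\)-link between their images. These links have equal length, and the extension again preserves labels and kinds of points. The resulting map preserves arrows and their levels, and does not increase \(h\). By \eqref{eq:level}, it does not decrease \(\ell\).
\end{proof}

For maps \(f,g\) from a set into \(B(\Delta)\), write \(f\approx g\) if \(\sup_xd(fx,gx)<\infty\). This is an equivalence relation.

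\begin{lemma}\label{lem:coarse}
Let \(G=B(\Delta)\).
\begin{enumerate}
\item If \(\bigwedge_xG(fx,gx)>0\), then \(f\approx g\).
\item If \(f,g\colon B(\Gamma)\to G\) are the extensions in Proposition~\ref{prop:coding}(iii) of two distinct injective homomorphisms, then \(f\not\approx g\).
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), there is \(m\geq0\) with \(\ell(fx,gx)\geq-m\) for all \(x\). So \(fx\) and \(gx\) are equal, or adjacent, or both within distance \(m\) of \(\Omega_1\). Points of \(\Omega_1\) are at distance at most \(7\) from each other, whence \(d(fx,gx)\leq2m+7\).

In (ii), choose a vertex \(x\) with \(fx\neq gx\), and a centre \(z_n\) of the \(n\)-link between \(u\) and \(x\). Then \(fz_n\) and \(gz_n\) are centres of different \(n\)-links, so \(d(fz_n,gz_n)\geq2^n\) by Lemma~\ref{lem:links}(ii).
\end{proof}

\subsection{An obstruction to compatibility}

Infinitely many embeddings of one digraph into another produce a copy of \(D_\infty\) in a function space. To deal with arbitrary internal homs, we use Smyth's method of testing them against the singleton and \(\two\) \cite{Smyth1983}, as in \cite[Section~2.4]{ChenYang2026}.

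\begin{theorem}\label{thm:obstruction}
Suppose that there are infinitely many injective homomorphisms \(\Gamma\to\Delta\), and put \(H=B(\Gamma)\) and \(G=B(\Delta)\). Then \([[H\dia,G\dia],E_6]\) is not a domain. Moreover, a class of domains containing \(H\dia\) and all finite pointed posets is not compatible with any class containing \(G\dia\).
\end{theorem}

\begin{proof}
Call a Yoneda-complete fuzzy order \(W\) on the set of continuous maps \(X\to Y\) \emph{admissible} if all evaluations \(W\to Y\) are continuous, and \(W(f,g)=1\) whenever \(f\leq g\) pointwise. Then \(W(f,g)\leq[X,Y](f,g)\), and \([X,Y]\) itself is admissible. We first show that \(D_\infty\) is a retract of every admissible \(W\) for \(X=H\dia\) and \(Y=G\dia\).

By Proposition~\ref{prop:coding} and Lemma~\ref{lem:coarse}, there are functors \(j_k\colon H\to G\), for \(k\in\omega\), no two of which are related by \(\approx\). Define \(e\colon D_\infty\to W\) as follows. The map \(e(\bot)\) is constantly \(\bot\). The map \(e(a)\) sends \(\{a\}\cup H\) to \(a\) and the other points to \(\bot\), and \(e(b)\) is defined symmetrically. The map \(e(c_k)\) fixes \(\bot,a,b\) and equals \(j_k\) on \(H\). Then \(e\) is monotone. It is continuous because all ideals of \(D_\infty\) are principal.

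For \(f\in W\), consider the conditions \(a\leq fa\) and \(b\leq fb\). Put \(r(f)=\bot\), \(a\) or \(b\) according as neither, only the first, or only the second holds. If both hold, then \(f\) maps \(H\) into \(G\). In that case put \(r(f)=c_k\) if \(f|_H\approx j_k\), and \(r(f)=c_0\) if there is no such \(k\). Clearly \(re=\id\).

Suppose that \(W(f,g)>0\), so that \(\bigwedge_xG\dia(fx,gx)>0\). Each of the two conditions passes from \(f\) to \(g\). If both hold for \(f\), then \(f|_H\approx g|_H\) by Lemma~\ref{lem:coarse}. Hence \(r(f)\leq r(g)\), with equality when \(f\) and \(g\) agree at \(a\) and \(b\). In particular, \(r\) is a functor. Let \((f_i)\) be forward Cauchy in \(W\), with Yoneda limit \(f\). Eventually \(W(f_i,f)>0\), by \eqref{eq:limit}. Eventually also \(f_ia=fa\) and \(f_ib=fb\), by continuity of evaluation and Lemma~\ref{lem:layers}(i). Thus \(r(f_i)=r(f)\) eventually, and \(r\) is continuous.

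It follows that \([D_\infty,E_6]\) is a retract of \([W,E_6]\). By Lemmas~\ref{lem:basic} and~\ref{lem:classical},
\begin{equation}\label{eq:not-domain}
 [W,E_6]\text{ is not a domain}.
\end{equation}
Taking \(W=[H\dia,G\dia]\) proves the first assertion.

Now suppose that a full subcategory of \(\CONT_T\) contains \(H\dia\), \(G\dia\) and the finite pointed posets, and is closed for a product \(\boxtimes\), which is either \(\otimes\) or its own categorical product. Let \(W\) be its internal hom from \(X\) to \(Y\). Maps from the singleton identify the points of \(W\) with the continuous maps \(X\to Y\). Evaluation at a point \(x\colon1\to X\) is the morphism \(W\cong W\boxtimes1\to W\boxtimes X\to Y\). If \(f\leq g\), Theorem~\ref{thm:ambient} gives a continuous map \(\two\times X=\two\otimes X\to Y\) with slices \(f\) and \(g\). Compose it with the canonical map \(\two\boxtimes X\to\two\times X\) and transpose. The resulting morphism \(\two\to W\) shows that \(W(f,g)=1\). So every internal hom is admissible.

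Let \(W\) be the internal hom from \(H\dia\) to \(G\dia\), and let \(Z\) be the internal hom from \(W\) to \(E_6\). Since \([W,E_6]\) takes only the values \(0\) and \(1\), admissibility forces \(Z=[W,E_6]\). But \(Z\) is a domain, contrary to \eqref{eq:not-domain}.
\end{proof}

\section{The classification problem}\label{sec:classification}

We combine the preceding sections with the following theorem.

\begin{theorem}[\cite{VPH1965}]\label{thm:VPH}
On every set there is a binary relation whose only relation-preserving self-map is the identity.
\end{theorem}

We call such a relation \emph{rigid}. On an infinite set it is nonempty. It is also irreflexive, since a loop would give a constant relation-preserving map.

\subsection{The number of maximal closed categories}

\begin{proposition}\label{prop:families}
For every infinite cardinal \(\kappa\), there are \(2^{2^\kappa}\) rigid sets \(\B_\varepsilon\) of blocks of cardinality \(\kappa\) such that the categories \(\Poly_\wedge(\B_\varepsilon)\) are pairwise incompatible.
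\end{proposition}

\begin{proof}
Choose rigid relations \(R\) on \(\kappa\) and \(R'\) on \(\kappa\times\omega\). For \(S\subseteq\kappa\), let \(\Gamma_S\) have vertex set \(\kappa\), with mark \(1\) exactly on \(S\), and an arc of mark \(0\) for each pair in \(R\). Let \(\Delta_S\) be the disjoint union of \(\omega\) copies of \(\Gamma_S\), on the vertex set \(\kappa\times\omega\), together with an arc of mark \(1\) for each pair in \(R'\).

A homomorphism \(\Gamma_S\to\Gamma_{S'}\) preserves \(R\), and a homomorphism \(\Delta_S\to\Delta_{S'}\) preserves \(R'\). In both cases it is the identity, and preservation of vertex marks gives \(S=S'\). A homomorphism \(\Gamma_S\to\Delta_{S'}\), followed by the projection to \(\kappa\), is a homomorphism \(\Gamma_S\to\Gamma_{S'}\), so again \(S=S'\). There is no homomorphism \(\Delta_S\to\Gamma_{S'}\), because \(\Gamma_{S'}\) has no arcs of mark \(1\).

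For a function \(\varepsilon\) from the power set of \(\kappa\) to \(\{0,1\}\), put
\[
 \B_\varepsilon=\{B(\Gamma_S):\varepsilon(S)=0\}\cup\{B(\Delta_S):\varepsilon(S)=1\}.
\]
This set is rigid by Proposition~\ref{prop:coding}. If \(\varepsilon(S)\neq\varepsilon'(S)\), then one of \(\B_\varepsilon,\B_{\varepsilon'}\) contains \(B(\Gamma_S)\) and the other contains \(B(\Delta_S)\). The maps \(x\mapsto(x,k)\) are infinitely many injective homomorphisms \(\Gamma_S\to\Delta_S\). Corollary~\ref{cor:closed} and Theorem~\ref{thm:obstruction} give incompatibility.
\end{proof}

\begin{theorem}\label{thm:count}
Let \(T\) be a continuous \(t\)-norm and let \(\kappa\) be an infinite cardinal.
\begin{enumerate}
\item There are exactly \(2^{2^\kappa}\) maximal closed categories of pointed domains of weight at most \(\kappa\). The number is the same if pointedness is dropped.
\item There are \(2^{2^\kappa}\) pairwise incompatible Cartesian closed full subcategories of pointed domains of weight at most \(\kappa\).
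\end{enumerate}
\end{theorem}

\begin{proof}
Every \(X\in\Poly(\B_\varepsilon)\) is pointed, has cardinality at most \(\kappa\), and satisfies \(X\cong\I X\). It therefore has weight at most \(\kappa\). Part (ii) follows from Corollary~\ref{cor:closed} and Proposition~\ref{prop:families}.

By Lemma~\ref{lem:types}, the closed categories in (i) correspond to subsets of a set of at most \(2^\kappa\) isomorphism types. This gives the upper bound. The union of a chain of closed categories is closed, so by Zorn's lemma each \(\Poly(\B_\varepsilon)\) lies in a maximal one. By incompatibility, different \(\varepsilon\) give different maximal categories.
\end{proof}

\begin{corollary}\label{cor:no-list}
There is no set-indexed family of closed categories such that every closed category of pointed domains lies in one of them. The same holds with Cartesian closed full subcategories of \(\CONT_T\) in place of closed categories.
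\end{corollary}

\begin{proof}
Choose \(\kappa\) with \(2^{2^\kappa}\) larger than the index set. Two of the categories \(\Poly(\B_\varepsilon)\), respectively \(\Poly_\wedge(\B_\varepsilon)\), would lie in the same member of the family.
\end{proof}

\begin{remark}
For \(T=\min\), part (i) of Theorem~\ref{thm:count} counts the maximal Cartesian closed categories with pointwise exponentials. The maximal categories are obtained from Zorn's lemma, and we do not describe them explicitly. Blocks take infinitely many truth values, so nothing is claimed here for finite chains of truth values.
\end{remark}

\subsection{No analytic criterion}

Let \(\mathcal X\) be the set of fuzzy orders on \(\omega\), a Borel subset of \([0,1]^{\omega\times\omega}\). We regard \(K\in\mathcal X\) as a basis for \(\I K\), and put
\[
 \mathcal Z=\{K\in\mathcal X:K\text{ is pointed and }\I K\text{ belongs to some closed category}\}.
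\]
By Jung's classification, a pointed poset \(K\) lies in \(\mathcal Z\) exactly when \(\I K\) is bifinite or an L-domain. Both conditions can be expressed by quantifying over finite subsets of \(K\) \cite{Jung1989}, so the Boolean part of \(\mathcal Z\) is Borel.

\begin{theorem}\label{thm:analytic}
For every continuous \(t\)-norm, the set of well-founded trees on \(\omega\) is Borel reducible to \(\mathcal Z\). In particular, \(\mathcal Z\) is not analytic.
\end{theorem}

\begin{proof}
Let \(\Gamma\) have vertex set \(\omega\), with mark \(1\) only at \(0\), and arcs \((n,n+1,0)\). Fix a rigid relation \(R'\) on \(\omega^{<\omega}\times\omega\). For a tree \(\tau\subseteq\omega^{<\omega}\), let \(\Delta_\tau\) have vertex set \(\omega^{<\omega}\times\omega\), with mark \(1\) exactly at the vertices \((\varnothing,k)\). It has an arc of mark \(0\) from \((s,k)\) to \((s^\frown i,k)\) whenever \(s^\frown i\in\tau\), and an arc of mark \(1\) for each pair in \(R'\). Put
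\[
 H=B(\Gamma),\qquad G_\tau=B(\Delta_\tau),\qquad X_\tau=H\dia\otimes G_\tau\dia\otimes E_6.
\]
By Proposition~\ref{prop:products}, \(X_\tau\) is a countable polynomial domain, so it is pointed and \(\I X_\tau\cong X_\tau\).

The only endomorphisms of \(\Gamma\) and \(\Delta_\tau\) are the identities, and there is no homomorphism \(\Delta_\tau\to\Gamma\). A homomorphism \(\Gamma\to\Delta_\tau\) amounts to a number \(k\) and an infinite branch of \(\tau\), and it is injective.

If \(\tau\) is well founded, then \(\{H,G_\tau\}\) is rigid, and \(X_\tau\) belongs to the closed category \(\Poly(\{H,G_\tau\})\). If \(\tau\) has an infinite branch, then Theorem~\ref{thm:obstruction} applies. The three tensor factors are retracts of \(X_\tau\), so \([[H\dia,G_\tau\dia],E_6]\) is a retract of \([[X_\tau,X_\tau],X_\tau]\). The latter is therefore not a domain, and \(X_\tau\) belongs to no closed category.

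It remains to check measurability. Let \(\Delta\) be the digraph of the full tree. By Proposition~\ref{prop:coding}(iii), the graph underlying \(G_\tau\) is a subgraph of the fixed countable graph underlying \(B(\Delta)\). Whether a given point or edge belongs to it depends on finitely many arcs, hence on finitely many nodes of \(\tau\). The value \(h(x)\) is the least length of a path in this subgraph from \(x\) to \(\Omega_1\), so it is a Borel function of \(\tau\). The degrees in \(X_\tau\) are then Borel in \(\tau\) by \eqref{eq:level}. Listing the points of \(X_\tau\) in the order of a fixed enumeration gives a Borel map \(\tau\mapsto X_\tau\in\mathcal X\). Finally, the set of well-founded trees is not analytic \cite[Section~27.A]{Kechris1995}.
\end{proof}

Thus no condition asserting the existence of countably many maps and finite sets, subject to Borel requirements on the basis, can characterize the domains that belong to closed categories.

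\section{RB-domains, metric spaces and bilimits}\label{sec:metric}

The categories \(\Poly(\B)\) contain no infinite posets and few symmetric spaces. We now enlarge them to include the spaces used in order-theoretic and metric semantics \cite{AbramskyJung1994,AmericaRutten1989}. Throughout this section, \(\B\) is a rigid set of blocks.

\subsection{Domination by polynomial domains}

A fuzzy ordered set \(X\) is \emph{locally symmetric} if, for every \(r<1\), there is \(r'<1\) such that \(X(x,y)\geq r'\) implies \(X(y,x)\geq r\) whenever \(x\) and \(y\) lie in the same cluster. A Yoneda-complete \(X\) is \emph{dominated} by \(P\) if there are continuous maps \(e\colon X\to P\) and \(s\colon P\to X\) such that \(se\) and \(\id_X\) lie in the same cluster of \([X,X]\). This is modelled on finite domination in homotopy theory.

Let \(\Dom(\B)\) consist of the pointed, Yoneda-complete, locally symmetric objects that are dominated by a member of \(\Poly(\B)\). It contains \(\Poly(\B)\), since two points of one layer with degree at least \(\frac12\) are equal.

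\begin{example}\label{ex:metric}
Let \(M\) be Yoneda complete and symmetric, and suppose that it is \emph{bounded}, meaning that \(\bigwedge_{x,y}M(x,y)>0\). For the product \(t\)-norm and \(M(x,y)=e^{-d(x,y)}\), these are the complete metric spaces of finite diameter. For \(T=\min\), they are the complete ultrametric spaces of finite diameter. Form \(M_\bot\) by adjoining a least element with \(M_\bot(x,\bot)=0\) for \(x\in M\).

The clusters of \(M_\bot\) are \(\{\bot\}\) and \(M\), and it is Yoneda complete and locally symmetric. Collapsing \(M\) to one of its points gives a continuous map that factors through \(\two\). By boundedness, this map has positive degree to and from the identity. Hence \(M_\bot\in\Dom(\B)\).
\end{example}

\begin{proposition}\label{prop:dominated}
In every \(X\in\Dom(\B)\), all ideals are principal and all increasing nets are eventually constant. Moreover, \(\Dom(\B)\) is a closed category.
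\end{proposition}

\begin{proof}
Let \(e,s\) exhibit domination by \(P\). Evaluation preserves clusters, so \(sex\) lies in the cluster of \(x\). If \(ex\) and \(ey\) lie in one layer of \(P\), then \(x\) and \(y\) therefore lie in one cluster. Thus \(X\) has finitely many clusters.

Let \((x_i)\) be forward Cauchy, with Yoneda limit \(c\). The clusters of the \(x_i\) eventually increase in the finite poset of clusters, so they are eventually constant. By local symmetry, for each \(r<1\) there is \(i\) with \(X(x_k,x_j)\geq r\) for \(i\leq j\leq k\). Formula \eqref{eq:limit} gives \(X(c,x_j)\to1\), and with \(z=c\) it gives \(X(x_j,c)\to1\). Transitivity and continuity of \(T\) yield \(X(z,x_j)\to X(z,c)\) for all \(z\). The net thus generates \({\downarrow}c\). If the net is increasing, it is eventually constant, because local symmetry forces comparable points of one cluster to be equal.

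Let \(X,Y\in\Dom(\B)\). Both \(X\otimes Y\) and \([X,Y]\) are pointed and Yoneda complete. Projections and evaluations preserve clusters, so both are locally symmetric; for the tensor product we also use continuity of \(T\) at \((1,1)\). Let \(e',s'\) exhibit domination of \(Y\) by \(P'\). Then \(e\otimes e'\) and \(s\otimes s'\) exhibit domination of \(X\otimes Y\) by \(P\otimes P'\), while \(h\mapsto e'hs\) and \(k\mapsto s'ke\) exhibit domination of \([X,Y]\) by \([P,P']\). Indeed, the operations
\[
 (f,g)\mapsto f\otimes g,\qquad(f,g)\mapsto(h\mapsto ghf)
\]
are functors in each of \(f\in[X,X]\) and \(g\in[Y,Y]\). They therefore send \((se,s'e')\) into the cluster of the identity. Corollary~\ref{cor:closed} and Lemma~\ref{lem:basic}(ii) complete the proof.
\end{proof}

\subsection{Retracts and bilimits}

Let \(\App(\B)\) consist of the pointed Yoneda-complete \(X\) for which \(\id_X=\sup_if_i\) for some directed family \((f_i)\) in \([X,X]\), each \(f_i\) factoring in \(\YC_T\) through a member of \(\Dom(\B)\). It contains \(\Dom(\B)\). It also contains every pointed RB-domain, since the identity of an RB-domain is a directed supremum of Scott-continuous maps with finite image \cite[Section~4.2]{AbramskyJung1994}.

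A Yoneda-complete \(X\) is a \emph{bilimit} of objects \(X_n\) if there are continuous maps \(e_n\colon X_n\to X\) and \(r_n\colon X\to X_n\) with \(r_ne_n=\id\), such that the maps \(p_n=e_nr_n\) form a directed family with supremum \(\id_X\). The index set is arbitrary.

\begin{proposition}\label{prop:approx}
\(\App(\B)\) is a closed category, and it is closed under retracts and bilimits.
\end{proposition}

\begin{proof}
Let \(f=se\leq\id_X\) factor through \(C\in\Dom(\B)\), and let \(\psi\in\I X\) have supremum \(c\). The ideal \(e_!\psi\) is principal with supremum \(ec\), so \({\downarrow}fc=f_!\psi\leq\psi\). Hence \(X(x,c)\leq X(fx,fc)\leq\psi(fx)\) for all \(x\), and therefore \(w(fx,x)=1\). For \(X\in\App(\B)\), the increasing net \((f_ix)\) thus generates an ideal below \(w(-,x)\) with supremum \(x\). By Lemma~\ref{lem:basic}(i), \(X\) is a domain.

Let \((f_i)\) and \((g_j)\) be families for \(X\) and \(Y\), factoring through \(C_i\) and \(C'_j\). The maps \(f_i\otimes g_j\) factor through \(C_i\otimes C'_j\), and the maps \(h\mapsto g_jhf_i\) factor through \([C_i,C'_j]\). Both families are directed. Their suprema are identities, by continuity of \(T\) and of composition, respectively. So \(\App(\B)\) is a closed category. If \(Z\) is a retract of \(X\) by \(e\colon Z\to X\) and \(r\colon X\to Z\), then \(r\bot\) is least in \(Z\), and \((rf_ie)\) is a family for \(Z\).

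Finally, let \(X\) be a bilimit of objects \(X_n\in\App(\B)\). Then \(e_n\bot\) is least in \(X\). Composing a family for \(X_n\) with \(e_n\) and \(r_n\) gives a directed family \((f_{n,i})_i\) in \([X,X]\) with supremum \(p_n\). Its members factor through \(\Dom(\B)\) and satisfy \(p_nf_{n,i}=f_{n,i}\). Following the classical argument for RB-domains, we pass to the squares \(f_{n,i}^2\), which also have supremum \(p_n\).

Let \(p_n\leq p_m\), and let \(f=f_{n,i}=se\) factor through \(C\in\Dom(\B)\). The maps \(ef_{m,j}^2s\) form an increasing net in \([C,C]\in\Dom(\B)\) with supremum \(ep_ms\). By Proposition~\ref{prop:dominated}, this supremum is attained at some \(j\). Since \(f=p_nf\leq p_mf\leq f\leq\id_X\), we obtain
\[
 f^2=fp_mf=ff_{m,j}^2f\leq f_{m,j}^2.
\]
Hence all the squares together form a directed family with supremum \(\id_X\).
\end{proof}

\begin{theorem}\label{thm:reconcile}
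For every continuous \(t\)-norm and every cardinal \(\mu\), there are at least \(\mu\) pairwise incompatible closed categories of pointed domains, each of which
\begin{enumerate}
\item contains all pointed RB-domains;
\item contains \(M_\bot\) for every bounded, symmetric, Yoneda-complete \(M\);
\item is closed under retracts and bilimits.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose an infinite \(\kappa\geq\mu\), and take the categories \(\App(\B_\varepsilon)\) for the rigid sets of Proposition~\ref{prop:families}. They have the stated properties by Example~\ref{ex:metric} and Proposition~\ref{prop:approx}. They are pairwise incompatible because \(\Poly_\wedge(\B_\varepsilon)\subseteq\App(\B_\varepsilon)\).
\end{proof}

\begingroup
\small
\begin{thebibliography}{99}

\bibitem{AbramskyJung1994}
S.~Abramsky, A.~Jung, Domain theory, in: Handbook of Logic in Computer Science, Vol.~3, Oxford University Press, 1994, pp.~1--168.

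\bibitem{AmericaRutten1989}
P.~America, J.J.M.M.~Rutten, Solving reflexive domain equations in a category of complete metric spaces, J. Comput. System Sci. 39 (1989) 343--375.

\bibitem{ChenYang2026}
Y.~Chen, D.~Yang, Quantitative FS-domains over continuous \(t\)-norms, arXiv:2611.22843, 2026.

\bibitem{FlaggKopperman1997}
R.C.~Flagg, R.~Kopperman, Continuity spaces: reconciling domains and metric spaces, Theoret. Comput. Sci. 177 (1997) 111--138.

\bibitem{Jung1989}
A.~Jung, Cartesian Closed Categories of Domains, CWI Tract 66, Amsterdam, 1989.

\bibitem{Jung1990}
A.~Jung, The classification of continuous domains, in: Proc. Fifth Annual IEEE Symposium on Logic in Computer Science, 1990, pp.~35--40.

\bibitem{Kechris1995}
A.S.~Kechris, Classical Descriptive Set Theory, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{LaiLuo2024}
H.~Lai, Q.~Luo, Cartesian closed and stable subconstructs of \([0,1]\)-\(\mathbf{Cat}\), arXiv:2401.01071, 2024.

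\bibitem{LaiZhang2016}
H.~Lai, D.~Zhang, Closedness of the category of liminf complete fuzzy orders, Fuzzy Sets and Systems 282 (2016) 86--98.

\bibitem{LiuZhao2014}
M.~Liu, B.~Zhao, Two cartesian closed subcategories of fuzzy domains, Fuzzy Sets and Systems 238 (2014) 102--112.

\bibitem{PultrTrnkova1980}
A.~Pultr, V.~Trnkov\'a, Combinatorial, Algebraic and Topological Representations of Groups, Semigroups and Categories, North-Holland, 1980.

\bibitem{Rutten1996}
J.J.M.M.~Rutten, Elements of generalized ultrametric domain theory, Theoret. Comput. Sci. 170 (1996) 349--381.

\bibitem{Smyth1983}
M.B.~Smyth, The largest cartesian closed category of domains, Theoret. Comput. Sci. 27 (1983) 109--119.

\bibitem{Smyth1988}
M.B.~Smyth, Quasi-uniformities: reconciling domains with metric spaces, in: Lecture Notes in Computer Science 298, Springer, 1988, pp.~236--253.

\bibitem{Taylor1986}
W.~Taylor, The Clone of a Topological Space, Heldermann, 1986.

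\bibitem{Trnkova1972}
V.~Trnkov\'a, Non-constant continuous mappings of metric or compact Hausdorff spaces, Comment. Math. Univ. Carolin. 13 (1972) 283--295.

\bibitem{VPH1965}
P.~Vop\v enka, A.~Pultr, Z.~Hedrl\'in, A rigid relation exists on any set, Comment. Math. Univ. Carolin. 6 (1965) 149--155.

\bibitem{Zhang2024}
D.~Zhang, Introductory notes on real-enriched categories, arXiv:2403.09716, 2024.

\end{thebibliography}
\endgroup

\end{document}
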